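\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{elementary}{Elementary perturbation lemma}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cQ{\mathcal Q}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cO{\mathcal O}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ham}{\operatorname{Ham}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Topological mixing on covering spaces\\ for $C^1$ conservative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every lift of a $C^1$-generic volume-preserving, symplectic or Hamiltonian diffeomorphism to a connected finite cover is topologically mixing. This answers, in all dimensions, a question asked by Le Calvez and Sambarino for surfaces. For generic Hamiltonian diffeomorphisms with a totally elliptic periodic point, we also obtain mixing on the universal abelian cover. The proofs rest on a connecting lemma which controls the homotopy class of the orbit it creates.
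\begin{description}
\item[\bf Key words:] Covering space, homoclinic class, topological mixing, connecting lemma, rotation set.
\item[\bf MSC 2020:] 37C20, 37C29, 37E45, 37J11.
\end{description}
\end{abstract}

\section{Introduction}
Oxtoby and Ulam~\cite{OU} showed that a generic volume-preserving homeomorphism has a dense orbit. The $C^1$ counterpart is due to Bonatti and Crovisier~\cite{BC} and, in the symplectic case, to Arnaud, Bonatti and Crovisier~\cite{ABC}:

\begin{theorem}[\cite{BC,ABC}]\label{t.bc}
Let $M$ be a closed connected manifold of dimension $d\ge2$, with a volume or symplectic form $\omega$. Any $f$ in a dense $G_\delta$ subset of $\diff^1_\omega(M)$ has hyperbolic periodic orbits, and the transverse homoclinic points of each of them are dense in $M$.
\end{theorem}

Such a map is transitive. Abdenur and Crovisier~\cite{AC} later proved that generically it is \emph{topologically mixing}: given non-empty open sets $U,V$, the iterate $f^n(U)$ meets $V$ for all large $n$.

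When $\omega$ is symplectic, let $\ham^1_\omega(M)$ be the $C^1$-closure of the group of smooth Hamiltonian diffeomorphisms. Throughout, $\cD$ denotes either $\diff^1_\omega(M)$ or $\ham^1_\omega(M)$. The generic properties that we quote are proved by perturbations supported in disjoint small balls, so they hold in both spaces.
\medskip

These theorems say nothing about the lifts of $f$ to a covering space, since a perturbation made on one sheet is repeated on all the others. Le Calvez and Sambarino~\cite[section 1.2]{LS} ask whether a $C^1$-generic Hamiltonian diffeomorphism of a surface keeps a dense orbit when it is lifted to a finite cover. The answer is positive in a much wider setting.

\begin{theorem}\label{t.finite}
There is a dense $G_\delta$ subset $\cG\subset\cD$ such that every lift of a diffeomorphism $f\in\cG$ to a connected finite cover of $M$ is topologically mixing.
\end{theorem}

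In particular, a generic conservative diffeomorphism commuting with a given free action of a finite group is mixing. For surfaces, it is noted in~\cite{LS} that a positive answer forces the rotation set to span $H_1(M,\RR)$ on a $C^1$-open and dense set of Hamiltonian maps, and that KAM theory rules this out in class $C^3$.

Our starting point is the closing lemma with time control of~\cite{AC}. A shortcut splits a closed pseudo-orbit into two, whose lengths add up. If the total length is not a multiple of $\ell$, then one of the two pieces has the same property. Guih\'eneuf~\cite{Gu} used this to control rotation vectors, and it also handles abelian covers of finite degree. It is not enough for a general cover: a loop which moves every sheet may split into two loops, each of which fixes a sheet. We therefore record all the possible shortcuts in a finite graph. Preservation of volume shows that this graph has no bottleneck, and this allows us to compare the homotopy classes of two disjoint paths (section~\ref{s.connecting}).
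\medskip

We also treat an infinite cover. A map $f\in\ham^1_\omega(M)$ has a lift with zero mean displacement to the cover with group $H_1(M,\ZZ)$. We call it a \emph{Hamiltonian lift}; it assigns a homology class to each periodic orbit. A periodic point is \emph{totally elliptic} if its eigenvalues are simple and of modulus one.

\begin{theorem}\label{t.abelian}
Let $f$ belong to a suitable dense $G_\delta$ subset of $\ham^1_\omega(M)$. If $f$ has a totally elliptic periodic point, then its Hamiltonian lifts are topologically mixing, and every element of $H_1(M,\ZZ)$ is the class of a hyperbolic periodic orbit.
\end{theorem}

The hypothesis is open. It holds generically on surfaces~\cite{Ne} and, in higher dimension, outside the partially hyperbolic systems~\cite{SX}. Earlier results on transitivity in infinite covers concern surfaces, see~\cite{Bo,GKT,AJ}. Our proofs leave two cases unsettled.

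\begin{questions}\text{ }
\begin{itemize}
\item[1)] Does theorem~\ref{t.abelian} hold without an elliptic point?
\item[2)] Does theorem~\ref{t.finite} hold for generic transitive diffeomorphisms that preserve no volume?
\end{itemize}
\end{questions}

\section{The monodromy of a homoclinic class}\label{s.monodromy}

\paragraph{2.1\quad Lifted systems.}
A \emph{lifted system} over $f$ consists of a covering $\widehat M\to M$, a group $\Gamma$ of deck transformations acting simply transitively on the fibers, and a lift $F$ of $f$ commuting with $\Gamma$. The space $\widehat M$ may be disconnected, but $F$ must permute its components transitively. Any $g$ close to $f$ has a lift close to $F$, and this defines a lifted system over $g$.

Here is the main example. Let $\widetilde f$ be a lift to a connected regular cover $\widetilde M$. It induces an automorphism $\alpha$ of the deck group by $\widetilde f\gamma=\alpha(\gamma)\widetilde f$. If $\alpha^\ell$ is the identity, set
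\begin{equation}\label{e.example}
\widehat M=\widetilde M\times\ZZ/\ell\ZZ,\qquad F(x,n)=(\widetilde f(x),n+1).
\end{equation}
The group $\Gamma$ is generated by $(x,n)\mapsto(x,n+1)$ and by the maps $(x,n)\mapsto(\alpha^n(\gamma)x,n)$.

\paragraph{2.2\quad Monodromy.}
Let $O$ be a hyperbolic periodic orbit of $f$, and $\widehat O$ a periodic orbit of $F$ above it. The \emph{monodromy} $S(O)$ is the set of $\gamma\in\Gamma$ such that $W^u(\widehat O)$ and $\gamma W^s(\widehat O)$ have a transverse intersection point. It contains the stabilizer of $\widehat O$. By the inclination lemma it is stable under products, so it is a subgroup when $\Gamma$ is finite. It plays the role of the set of periods in~\cite{AC}.

\begin{proposition}\label{p.mixing}
In the example~\eqref{e.example}, assume that $\widetilde f^\ell$ fixes a point $\widetilde p$ above $O$, and let $\widehat O$ be the orbit of $(\widetilde p,0)$. If the transverse homoclinic points of $O$ are dense in $M$ and $S(O)=\Gamma$, then $\widetilde f$ is topologically mixing.
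\end{proposition}
\begin{proof}
All the orbits $\gamma\widehat O$ are homoclinically related. Hence the homoclinic class of $\widehat O$ contains every lift of a transverse homoclinic point of $O$, and it equals $\widehat M$. On the component $\widetilde M\times\{0\}$, this says that the fixed point $\widetilde p$ of $\widetilde f^\ell$ has a dense set of transverse homoclinic points. By the inclination lemma $\widetilde f^\ell$ is mixing, and so is $\widetilde f$.
\end{proof}

\paragraph{2.3\quad Labels.}
Fix a subgroup $H\subset\Gamma$ containing the stabilizer of $\widehat O$. Let $B\subset M$ be a small open set with a chosen lift $\widehat B$, and write $\widehat y\in\widehat B$ for the lift of $y\in B$. The \emph{label} of $y\in W^u(O)\cap B$ is the coset
$$\lambda(y)=H\gamma\in H\backslash\Gamma\quad\text{such that}\quad\gamma\widehat y\in W^u(\widehat O).$$
An orbit segment $e$ from $x\in B$ to $y=f^n(x)\in B$ defines $\gamma_e\in\Gamma$ by $F^n(\widehat x)=\gamma_e\widehat y$. If $x\in W^u(O)$, then $\lambda(y)=\lambda(x)\gamma_e$. Equality of two labels does not depend on the choice of $\widehat B$.

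\section{A connecting lemma with homotopy control}\label{s.connecting}

\begin{theorem}[\bf Connecting lemma with homotopy control]\label{t.connecting}
Let $f\in\cD$ have finitely many periodic points of each period, and let $O$ be a hyperbolic periodic orbit with dense unstable manifold. Consider a lifted system with finite group $\Gamma$, and a proper subgroup $H$ containing the stabilizer of $\widehat O$. Then every neighborhood $\cU\subset\cD$ of $f$ contains some $g$ such that
$$W^u(\widehat O_g)\cap\gamma W^s(\widehat O_g)\ne\emptyset\quad\text{for some }\gamma\notin H.$$
\end{theorem}

Here $\widehat O_g$ is the continuation of $\widehat O$. We fix $\cU$ and a neighborhood $\cV\subset\cD$ of the identity such that $f\circ h_1\circ h_2\circ h_3\in\cU$ whenever $h_1,h_2,h_3\in\cV$.

\subsection{Pugh's algebraic lemma and tiled domains}
We use the following standard fact, see~\cite[section 3.1]{AC}. In the symplectic case the map $h$ is Hamiltonian.

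\begin{elementary}
There are $\theta\in(0,1)$ and $\delta>0$ with the following property. Given finitely many disjoint balls $B(a_i,r_i)$ with $r_i<\delta$, and points $b_i\in B(a_i,\theta r_i)$, some $h\in\cV$ supported in these balls sends each $a_i$ to $b_i$.
\end{elementary}

We need a version of Pugh's algebraic lemma~\cite{Pu} in which the connecting sequences depend linearly on their endpoints. The normalization in its proof is Forster's isotropic position~\cite{Fo}.

\begin{lemma}\label{l.pugh}
Consider $N\ge d$ Euclidean norms on $\RR^d$ and set $\kappa=\sqrt{d/N}$. There are multiples $|\cdot|_0,\dots,|\cdot|_{N-1}$ of these norms, a Euclidean norm $\|\cdot\|$, and positive operators $A_m$, self-adjoint for $\|\cdot\|$, such that
$$A_0+\dots+A_{N-1}=I,\qquad |A_mv|_m\le\kappa\|v\|,\qquad \|v\|\le\kappa|v|_m.$$
\end{lemma}
\begin{proof}
Write the squares of the given norms as $\langle B_m^{-1}v,v\rangle$. On the hyperplane $\sum\tau_m=0$, the function $\log\det\sum e^{\tau_m}B_m$ is at least $d\max\tau_m$ minus a constant, so it has a minimum. At that point set $C=\sum e^{\tau_m}B_m$ and $A_m=e^{\tau_m}B_mC^{-1}$. The Lagrange condition says that the $A_m$ have equal traces, hence trace $\kappa^2$. They are positive and self-adjoint for the product $(v,w)=\langle C^{-1}v,w\rangle$, which defines $\|\cdot\|$. Take $|v|_m^2=e^{-\tau_m}\langle B_m^{-1}v,v\rangle=(A_m^{-1}v,v)$. Both inequalities follow from $A_m\le\kappa^2I$.
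\end{proof}

We put $S_m=A_0+\dots+A_{m-1}$, so that $0=S_0\le S_1\le\dots\le S_N=I$.

Let $g\in\cD$, $z\in M$, and $0\le t_0<\dots<t_{N-1}$. Identify a neighborhood of $z$ with an open set of $\RR^d$, by a chart in which the volume has constant density. Apply the lemma to the norms $v\mapsto|Dg^{t_m}(z)v|$. If $\Sigma$ is a small open cube centered at $z$, with axes orthonormal for $\|\cdot\|$, there are constants $c_m>0$ such that
\begin{equation}\label{e.metric}
\tfrac12c_m|a-b|_m\le\dist(g^{t_m}(a),g^{t_m}(b))\le2c_m|a-b|_m\quad\text{for }a,b\in\Sigma.
\end{equation}
We call $\Sigma$ a \emph{perturbation domain} if, in addition, the sets $g^j(\overline\Sigma)$, $0\le j\le t_{N-1}$, are disjoint and have diameter less than $\delta$. The set $g^{t_m}(\Sigma)$ is its \emph{floor} $m$. Distances in $\Sigma$ refer to $\|\cdot\|$ unless we say otherwise.

The tiling depends on a number $r>0$, and on a constant $\Lambda\ge3$ which is fixed below in terms of $d$. Set
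$$s(a)=\min\big(r,\ \dist(a,\RR^d\setminus\Sigma)/100\Lambda\big).$$
Take a grid of half-open cubes of diameter $r$, parallel to $\Sigma$, and its dyadic subdivisions. The \emph{tiles} are the maximal cubes whose diameter is at most $s(a)$ at each of their points $a$. They partition $\Sigma$, and the tile containing $a$ has diameter at least $s(a)/3$. Two tiles are \emph{adjacent} if their closures meet.

We fix three constants, which depend only on $d$.
\begin{itemize}
\item[--] $C_0$ bounds the number of tiles meeting a ball $B(a,10s(a))$. This bound is uniform in $\Lambda$.
\item[--] $C_1$ has the following property. In a large cube formed by grid cubes, consider a set $A$ of grid cubes having at most $C_0$ adjacent cubes outside $A$. Then $A$ or its complement has at most $C_1$ elements. This is the isoperimetric inequality, and it uses $d\ge2$.
\item[--] $\Lambda$ is so large that every ball of radius $\Lambda r/10$ contains more than $(4C_0+1)C_1$ grid cubes.
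\end{itemize}

\subsection{The graph of shortcuts}\label{ss.graph}
Let $X,Y\subset\Sigma$ be finite sets, whose points are called \emph{departures} and \emph{arrivals}. We assume that they meet the same tiles, and that a tile contains at most two points of each. A \emph{track} is a pair $\varphi=(y,x)\in Y\times X$ with $\|x-y\|\le\Lambda s(y)$. Its positions are
$$\varphi_m=y+S_m(x-y),\qquad 0\le m\le N.$$
They stay within distance $\|x-y\|$ of $y$. If $y$ and $x$ lie in equal or adjacent tiles, then $\|x-y\|\le3s(y)$, so $(y,x)$ is a track.

The next lemma applies the merging of balls from~\cite[proposition 3.4]{AC} to all the tracks at once.

\begin{lemma}\label{l.balls}
For each $K\ge1$ there is $N=N(d,K)$ such that, for any data as above and any $m<N$, there is a finite family of closed $|\cdot|_m$-balls with these properties:
\begin{itemize}
\item[--] for each track, one of the balls contains both $\varphi_m$ and $\varphi_{m+1}$;
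\item[--] the concentric balls $K$ times larger are disjoint, and each has $\|\cdot\|$-diameter at most $s(a)/100$ at any of its points $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with one ball for each track, with center $\varphi_m$ and radius $\kappa\Lambda s(y)$. It contains $\varphi_{m+1}$ by lemma~\ref{l.pugh}. Whenever two enlarged balls meet, discard the smaller ball and multiply the radius of the other by $3K$. The new ball contains both. A ball which has absorbed $n$ tracks has radius at most $(3K)^{n-1}\kappa\Lambda s(y)$, where $y$ is the origin of one of these tracks.

At most $C=C(d)$ tracks have a position in a given ball $B(a,s(a))$. Choose $N$ such that $(3K)^{2C}\kappa^2\Lambda\le10^{-3}$. If two balls have absorbed at most $C$ tracks each, their merger satisfies the diameter bound, because $\|\cdot\|\le\kappa|\cdot|_m$. It has therefore absorbed at most $C$ tracks. So the bound holds throughout the process, which is finite.
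\end{proof}

These balls, for $0\le m<N$, are the vertices of a directed graph. Each track gives a path through the floors $0,\dots,N-1$, which visits at floor $m$ the ball containing $\varphi_m$. Let $v(y)$ be the ball of floor $0$ containing $y\in Y$, and $v(x)$ the ball of floor $N-1$ containing $x\in X$. If the first return of $x\in X$ to $\Sigma$ is a point $y\in Y$, we add a \emph{return arc} from $v(x)$ to $v(y)$. It carries the element $\gamma_e$ of this orbit segment. The other arcs carry the identity.

\paragraph{\rm\emph{Realization of paths.}}
Assume $K\ge11/\theta$. Suppose that a path enters a ball of floor $m$ at the position $\varphi_m$ and leaves it at the position $\varphi'_{m+1}$. By~\eqref{e.metric}, an elementary perturbation supported in the image of the enlarged ball pushes $g^{t_m}(\varphi_m)$ to $g^{t_m}(\varphi'_{m+1})$. An orbit meets the floors only during the $t_{N-1}$ iterates which follow a visit to $\Sigma$.

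Consequently, any family of disjoint simple paths or cycles is followed by orbit segments of one map $g\circ h$, with $h\in\cV$. The support of $h$ lies in the images of the enlarged balls where a push is made. These segments meet $\Sigma$ only at arrivals, and they meet the floors only in the images of the balls of their own path. Labels are multiplied by the elements that the arcs carry.

\subsection{Joining two orbits}
Until the end of section~\ref{s.connecting}, we assume that no $g\in\cU$ satisfies the conclusion of theorem~\ref{t.connecting}. We first show that two nearby unstable orbits with isolated pasts must have the same label. The balls in the next statement are Riemannian.

\begin{lemma}\label{l.join}
There are $N_0,K_0\ge1$ and $\rho_0>0$ with the following property. Let $B$ be a closed ball with center $a$ and radius $K_0\rho<\rho_0$. Assume that $B,f(B),\dots,f^{N_0-1}(B)$ are disjoint from each other and from $O$. Let $g=f\circ h$, where $h\in\cV$ is the identity on these sets and near $O$.

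If $a_1,a_2\in B(a,\rho)$ belong to $W^u(O_g)$ and none of their negative iterates lies in $B$, then $a_1$ and $a_2$ have the same label.
\end{lemma}
\begin{proof}
Let $N$ be given by lemma~\ref{l.balls} for $K=11/\theta$. Put $N_0=N+1$ and $t_m=m+1$, and apply lemma~\ref{l.pugh} at $a$. The unit ball of $\|\cdot\|$ contains the unit balls of the norms $|\cdot|_m$, and is contained in their sum. Its eccentricity is thus bounded in terms of $f$ and $N$. So for $\rho_0$ small and $K_0$ large, there is a tiled perturbation domain $\Sigma\subset B$ such that one tile $Q_0$ contains $B(a,4\rho/\theta)$.

By theorem~\ref{t.bc}, there is $g'$ arbitrarily close to $g$ for which $W^s(O_{g'})$ is dense. The domain $\Sigma$, the properties of $a_1,a_2$ and their labels persist, after moving these two points slightly. Choose a point of $Q_0\cap W^s(O_{g'})$, and list the finitely many visits of its forward orbit to $\Sigma$.

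We take shortcuts along this orbit. Put $y_0=a_1$. Given $y_j$, let $x_j$ be the last visit to the tile of $y_j$, and let $y_{j+1}$ be the visit which follows $x_j$. This stops when $x_j$ is the final visit $x_n$. The points $y_j$ lie in distinct tiles. The graph built on these departures and arrivals contains a path from $v(a_1)$ to $v(x_n)$, hence a simple one. Realizing it gives $g_1\in\cU$ for which $a_1\in W^s(O_{g'})$. Moreover the forward orbit of $a_1$ never comes back to $Q_0$.

Let $g_2\in\cU$ be obtained from $g_1$ by one more elementary perturbation, supported in $Q_0$, which pushes $a_2$ to $a_1$. The pasts of $a_1$ and $a_2$ have not been modified, and $g_2^j(a_2)=g_1^j(a_1)$ for all $j\ge1$. So there is a single $\gamma\in\Gamma$ such that $\widehat a_i\in\gamma W^s(\widehat O_{g_i})$ for $i=1,2$.

If $H\gamma_i$ is the label of $a_i$, then $W^u(\widehat O_{g_i})$ meets $\gamma_i\gamma W^s(\widehat O_{g_i})$. By our assumption $\gamma_1\gamma$ and $\gamma_2\gamma$ belong to $H$. Hence $H\gamma_1=H\gamma_2$.
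\end{proof}

\subsection{The path selection}
Consider a finite directed graph with a set of \emph{sources}, which have no incoming arcs and from which every vertex can be reached. Each source carries a coset in $H\backslash\Gamma$ and each arc carries an element of $\Gamma$. A path from a source then has a label in $H\backslash\Gamma$.

A vertex $v$ \emph{dominates} $w$ if every path from a source to $w$ contains $v$. A vertex is \emph{free} if no other vertex dominates it. The vertices dominating $w$ are linearly ordered by domination. Exactly one of them is free, and we denote it by $w^*$.

The next lemma replaces the choice between the two pieces of a shortcut. The ordering used in its proof comes from graph theory~\cite{CR,GT}.

\begin{lemma}\label{l.graph}
Assume that two paths from sources have the same label whenever they share only their last vertex. Then the labels of the sources extend to a function $c$ on the free vertices such that $c(w')=c(w)\gamma$ for every simple path from $w$ to $w'$ whose arcs have product $\gamma$.
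\end{lemma}
\begin{proof}
Give distinct real values to the sources. At every other vertex, give positive weights with sum $1$ to the incoming arcs. Let $\psi(w)$ be the expected value of the source reached by the backward random walk from $w$. It is the weighted average of $\psi$ over the predecessors of $w$, and $\psi(w)=\psi(w^*)$.

By Menger's theorem, two distinct free vertices $w,w'$ are the ends of two disjoint paths from sources. Concentrating the weights on these paths shows that $\psi(w)-\psi(w')$ is a non-zero rational function of the weights. We may thus choose the weights so that $\psi$ is injective on the free vertices.

Call a simple path \emph{elementary} if its two ends are free and its other vertices are not. If $u\to u'$ is an arc and $u'$ is not free, then $u^*=(u')^*$. So $\psi$ is constant on an elementary path with its last vertex removed.

Let $w$ be free and not a source. Some predecessor of $w$ is not dominated by $w$, and hence has a different value. By averaging, $w$ has a predecessor with a smaller value and another with a larger value. So $w$ ends an elementary path coming from a lower free vertex, and one coming from a higher free vertex.

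By induction, $w$ is the end of an \emph{ascending} path from a source, made of elementary paths whose ends have increasing values. It is also the end of a \emph{descending} path. An ascending and a descending path to $w$ share only $w$. All these paths therefore have the same label, which we call $c(w)$.

An elementary path from $w$ to $w'$ extends an ascending path to $w$ if $\psi(w)<\psi(w')$, and a descending one otherwise. This proves the formula for elementary paths. A simple path between free vertices is a concatenation of elementary ones.
\end{proof}

\subsection{Proof of theorem~\ref{t.connecting}}
Put $K=\max(11/\theta,7K_0)$, let $N$ be given by lemma~\ref{l.balls}, and set $t_m=mN_0$. Let $z\notin O$ be any point which is not periodic of period at most $NN_0$. Only finitely many points are excluded. Choose a perturbation domain $\Sigma$ for $f$, centered at $z$, such that the sets $f^j(\overline\Sigma)$, $0\le j\le NN_0$, are disjoint from each other and from $O$.

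We will prove that \emph{the label is constant on $W^u(O)\cap\Sigma$.}

Fix two points of this set. Each orbit of $W^u(O)$ that meets $\Sigma$ has a first visit to $\Sigma$, and there are infinitely many such orbits. Call \emph{marked} the two given points, all their earlier visits to $\Sigma$, and enough further first visits for the total number of first visits to exceed $C_1+2C_0+1$.

Choose closed cubes $D_1,D_2,D_3\subset\Sigma$, each in the interior of the next, with the marked points in the interior of $D_1$. We take $r$ small with respect to all these choices. Then $s=r$ near $D_3$, and the marked points lie in distinct tiles which are far apart compared with $r$.

\paragraph{A permutation of the tiles.}
This step follows Lax~\cite{La}. The first return map $R$ to $\Sigma$ is an almost everywhere defined bijection that preserves volume. Normalize the volume so that the tiles of diameter $r$ have volume $1$. Keep finitely many tiles, including all those of diameter $r$, so that the union $Q_\infty$ of the others has volume less than $1$.

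In the finite matrix $\vol(Q\cap R^{-1}Q')$, the row and the column of $Q$ both have sum $\vol(Q)\le1$. Adding $1-\vol(Q)$ on the diagonal makes it doubly stochastic. By Birkhoff's theorem it is a convex combination of permutations, and one of them, $\sigma$, fixes $Q_\infty$.

Let $\cQ$ be the set of retained tiles with $\vol(Q\cap R^{-1}\sigma(Q))>0$. It is permuted by $\sigma$ and contains all the tiles of diameter $r$. For each $Q\in\cQ$, choose a departure $x_Q\in Q$ whose first return $y_{\sigma(Q)}$ lies in $\sigma(Q)$. The points $y_Q$ are arrivals. We add the marked points both to the departures and to the arrivals.Form the graph of section~\ref{ss.graph}. For each marked first visit $y$, add a source with label $\lambda(y)$ and one arc, carrying the identity, to $v(y)$. Discard the vertices which cannot be reached from the sources.

\paragraph{Disjoint paths have equal labels.}
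Consider two paths from sources which share only their last vertex $v$, a ball of floor $m$. Realize both, making no push in $v$. We obtain two points of $W^u(O)$ in $f^{t_m}(v)$, whose labels are those of the two paths. Their pasts avoid the image of the enlargement of $v$. No perturbation has been made there, nor in its next $N_0-1$ iterates. By~\eqref{e.metric} and $K\ge7K_0$, lemma~\ref{l.join} applies and the labels agree.

Lemma~\ref{l.graph} therefore provides a function $c$ on the free vertices.

\paragraph{There is no bottleneck.}
We claim that \emph{for any vertex $v$, the vertex $v(y_Q)$ can be reached by a path avoiding $v$, for all but $C_1$ of the tiles $Q$ meeting $D_3$.}

If $v$ is a ball, pick $a\in v$ and let $Z$ be the set of tiles meeting $B(a,10s(a))$. If $v$ is a source, let $Z$ be empty. In both cases $\#Z\le C_0$. A track from a tile outside $Z$ to the same tile or to an adjacent one avoids $v$.

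Let $A$ be the set of $Q\in\cQ\setminus Z$ such that $v(y_Q)$ can be reached while avoiding $v$. Let $A^+\subset\cQ$ consist of the tiles of $A$, the tiles adjacent to them, and the tiles outside $Z$ that contain the first visit attached to a source other than $v$. For $Q\in A^+$, the vertex $v(x_Q)$ can be reached while avoiding $v$. Hence $\sigma(A^+)\subset A\cup Z$, and
$$\#(A^+\setminus A)\le C_0.$$
So $A$ has at most $C_0$ outer neighbors among the tiles meeting $D_3$. It also contains more than $C_1$ tiles with a marked first visit. The claim follows from the definition of $C_1$.

\paragraph{Free vertices near the departures.}
Call the floor $m$ \emph{late} if $\|I-S_m\|\le1/(50\Lambda)$. The floors after a late one are late. If a track ends at $x\in D_2$, its vertices on late floors are contained in $B(x,r/10)$.

For a departure $x\in D_2$, write $x^*=v(x)^*$. We claim that \emph{$x^*$ lies on a late floor and on a track ending at $x$.} Indeed, every ball of radius $\Lambda r/10$ near $x$ contains an arrival which can be reached while avoiding $x^*$. The track from such an arrival to $x$ must then pass through $x^*$. In particular $x^*$ is a ball, of some floor $m$.

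Let $u$ be a unit eigenvector for the largest eigenvalue of $I-S_m$. Choose two such arrivals $y^\pm$ within distance $\Lambda r/10$ of $x\pm\frac{\Lambda r}2u$. The positions of their tracks at floor $m$ both belong to $x^*$, so
$$\tfrac45\Lambda r\,\|I-S_m\|\le\|(I-S_m)(y^+-y^-)\|\le r/100.$$
This proves the claim. The part of such a track from $x^*$ to $v(x)$ will be called the \emph{tail} of $x$. Its vertices are late and contained in $B(x,r/10)$.

\paragraph{Neighboring departures have the same label.}
Let $x,x'$ be departures in equal or adjacent tiles meeting $D_1$. We show that $c(x^*)=c((x')^*)$.

At most $4C_0$ departures $\xi$ lie within distance $r$ of $x$ or $x'$. By the absence of bottlenecks and the choice of $\Lambda$, there is an arrival $y$, within distance $\Lambda r/10$ of $x$, such that $v(y)$ can be reached and is dominated by none of the corresponding vertices $\xi^*$.

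Let $w=v(y)^*$, and take a simple path from $w$ to $v(y)$ whose vertices are all dominated by $w$. Consecutive balls of a track intersect. Hence each passage of this path through the floors stays within distance $Nr$ of the departure by which it leaves. If that departure is outside $D_2$, the passage is far from $x$ compared with $\Lambda r$.

Suppose that the path uses a departure in $D_2$, and let $\xi$ be the last one. Then $w=\xi^*$, so $\xi$ is at distance more than $r$ from $x$ and $x'$. In this case we replace the part of the path up to $v(\xi)$ by the tail of $\xi$, and erase any loops.

In all cases we obtain a simple path $P$ from $w$ to $v(y)$. Each of its vertices other than $v(y)$ is a source, or is far from $x$, or belongs to the tail of $\xi$. So $P$ does not contain $x^*$, and $P$ followed by the track $(y,x)$ is simple. Since $w$ is free, it can be reached while avoiding $x^*$. As $x^*$ dominates $v(x)$, it must lie on the track $(y,x)$.

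Lemma~\ref{l.graph} now gives $c(x^*)=c(w)\gamma$, where $\gamma$ is the product along $P$. The same path $P$ works for $x'$, which proves the equality. Thus $c(x^*)$ takes a single value $c_0$ on the departures in tiles meeting $D_1$.

\paragraph{The marked points.}
Let $y$ be a marked first visit, and $x'$ a departure in its tile. The path made of the arc from its source and the track $(y,x')$ is simple and contains $(x')^*$. Hence $\lambda(y)=c_0$.

Now let $e$ be the orbit segment between two consecutive marked visits $x,y$ of one orbit, and let $x'$ be a departure in the tile of $y$. The tail of $x$, the return arc and the track $(y,x')$ form a simple path. As above, it contains $(x')^*$. Hence $c_0\gamma_e=c_0$.

By induction along their orbits, the two given points have label $c_0$. The label is therefore constant on $W^u(O)\cap\Sigma$.

\paragraph{Conclusion.}
Let $E$ be the closure of $H\cdot W^u(\widehat O)$. Since $W^u(O)$ is dense and the label is constant, the part of $E$ above $\Sigma$ is exactly one $H$-orbit of sheets. This holds near every point of $M$ outside a finite set. As $d\ge2$ and $E$ has no isolated point, $E$ is a union of components of $\widehat M$. It is non-empty and $F$-invariant, so $E=\widehat M$. Hence $H=\Gamma$, which is a contradiction. \qed

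\section{Consequences}

\subsection{Finite covers}
There is a dense $G_\delta$ subset $\cG\subset\cD$ of diffeomorphisms $f$ with the following properties.
\begin{enumerate}
\item\label{i.finite} \emph{There are finitely many periodic points of each period}~\cite{Ro}.
\item\label{i.class} \emph{The conclusion of theorem~\ref{t.bc} holds.}
\item\label{i.stable} \emph{Consider a lifted system with finite group, a hyperbolic periodic orbit $O$, and $\gamma\notin S(O)$. Then $W^u(\widehat O_g)\cap\gamma W^s(\widehat O_g)$ is empty for all $g$ close to $f$.}

Indeed, having a transverse intersection is an open condition, and any intersection can be made transverse by a small local perturbation~\cite{Ro}. It suffices to remove the boundaries of countably many open sets.
\item\label{i.symp} \emph{When $\omega$ is symplectic, any two hyperbolic periodic orbits are homoclinically related, and every neighborhood of a periodic orbit contains a hyperbolic periodic orbit}, see~\cite{ABC} and~\cite[section 4.2]{AC}.
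\end{enumerate}

\begin{proposition}\label{p.full}
For $f\in\cG$, for any lifted system with finite group $\Gamma$ and any hyperbolic periodic orbit $O$, one has $S(O)=\Gamma$.
\end{proposition}
\begin{proof}
Otherwise theorem~\ref{t.connecting}, applied to $H=S(O)$, contradicts item~\ref{i.stable}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.finite}]
A subgroup of finite index in $\pi_1(M)$ contains a characteristic subgroup of finite index, and mixing passes to factors. We may thus assume that the cover is regular. Choose a hyperbolic periodic orbit $O$, and $\ell\ge1$ such that $\alpha^\ell$ is the identity and $\widetilde f^\ell$ fixes a point above $O$. Propositions~\ref{p.full} and~\ref{p.mixing} apply to the system~\eqref{e.example}.
\end{proof}

\subsection{The universal abelian cover}
We now prove theorem~\ref{t.abelian}. Let $\widetilde M$ be the cover with group $H_1(M,\ZZ)$. Choose a continuous map $\Phi\colon\widetilde M\to H_1(M,\RR)$ such that $\Phi(\gamma x)=\Phi(x)+\gamma$. For a Hamiltonian lift $\widetilde f$, the function $\Phi\circ\widetilde f-\Phi$ descends to $M$. Its integral for an invariant probability measure is the \emph{rotation vector} of that measure. The volume has rotation vector zero. For a periodic orbit $Q$, the rotation vector is its class $[Q]$ divided by its period.

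A periodic orbit is \emph{non-degenerate} if $1$ is not an eigenvalue. Let $\cO\subset\ham^1_\omega(M)$ be the open set of maps for which $0$ is interior to the convex hull of the rotation vectors of finitely many non-degenerate periodic orbits.

\begin{proposition}\label{p.interior}
The set $\cO$ is dense in the open set of maps having a totally elliptic periodic point.
\end{proposition}
\begin{proof}
Let $f\in\cG$ have a totally elliptic orbit $P$, with return derivative $L$.

\smallskip\noindent\emph{The periodic classes span.}
If the classes of the hyperbolic periodic orbits did not span $H_1(M,\RR)$, they would all vanish under a surjection $H_1(M,\ZZ)\to\ZZ/2\ZZ$. Proposition~\ref{p.full}, applied to the corresponding double cover, gives a transverse homoclinic orbit which exchanges the sheets. A hyperbolic periodic orbit following it once has non-zero class modulo $2$, a contradiction. So there are hyperbolic orbits $Q_1,\dots,Q_b$ whose classes form a basis.

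\smallskip\noindent\emph{Creation of invariant neighborhoods.}
We use transitions, as in~\cite{BDP}. Fix $\varepsilon>0$ and symplectic charts around the points of $P$. Take a neighborhood $U$ of $P$ on which $Df$ is $\varepsilon$-close to its values on $P$. By item~\ref{i.symp}, $U$ contains a hyperbolic orbit $P'$, homoclinically related to each $Q_j$. The class $[P']$ is a multiple of $[P]$.

Let $Q'_j$ be a periodic orbit which makes $n$ turns near $Q_j$, then $k$ turns near $P'$, using fixed transitions. Its class is $n[Q_j]+k[P']+O(1)$. Fix $n$ large. Then $[P],[Q'_1],\dots,[Q'_b]$ span $H_1(M,\RR)$ for every $k$.

As $k\to\infty$, the derivative along the part of $Q'_j$ outside its long stay near $P'$ remains bounded. During that stay, replace each derivative by the corresponding derivative along $P$. The resulting return matrix stays in a compact subset of the symplectic group, since the powers of $L$ are bounded. This group is connected. So for $k$ large we can insert corrections $\varepsilon$-close to the identity, one for each turn around $P$, which make the return matrix equal to $L$.

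Franks' lemma with linearization~\cite[theorem 3.1]{BCF} realizes any small symplectic change of the derivative on a finite set. The perturbation is local, agrees with $f$ on that set, and is affine in charts near it. We obtain $g\in\ham^1_\omega(M)$, as close to $f$ as we wish, for which $P,Q'_1,\dots,Q'_b$ are non-degenerate and have small disjoint closed invariant neighborhoods $I_0,\dots,I_b$. Every invariant probability measure on $I_j$ has the rotation vector $\rho_j$ of the central orbit.

Let $\cD'$ be the closed set of maps in $\ham^1_\omega(M)$ equal to $g$ on $I=\bigcup I_j$. For a map in $\cD'$ close to $g$, the normalized volume on $M\setminus I$ is invariant, and its rotation vector $\rho'$ satisfies
$$\vol(M\setminus I)\,\rho'+\sum_j\vol(I_j)\,\rho_j=0.$$
The $\rho_j$ span. Hence $0$ is interior to the set of rotation vectors of invariant probability measures.

\smallskip\noindent\emph{From measures to periodic orbits.}
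Let $\xi$ be a rational linear form and $t$ a rational number. Suppose that $g'\in\cD'$ has an ergodic measure $\mu$ whose rotation vector satisfies $\xi>t$. We claim that arbitrarily small perturbations in $\cD'$ have a non-degenerate periodic orbit with $\xi>t$.

If $\mu$ is carried by $I$, a central orbit works. If $\mu$ is periodic, Franks' lemma suffices. Otherwise we use the shortcut argument of~\cite{AC,Gu}. Center a perturbation domain disjoint from $I$ at a $\mu$-typical point, placed in the interior of a tile. Give a return $e$ of duration $n_e$ the weight $\xi(\gamma_e)-t\,n_e$.

By the ergodic theorem, a late return of the typical point to its tile gives a closed sequence of returns with positive total weight. Each shortcut splits it into two sequences, one of which has positive weight. We thus obtain such a sequence which visits each tile at most once. The associated graph contains a closed path of positive weight, hence a simple cycle of positive weight. Realizing this cycle and applying Franks' lemma proves the claim.

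For each $(\xi,t)$, having a non-degenerate periodic orbit with $\xi>t$ is an open condition in $\cD'$. Take $g'\in\cD'$ close to $g$ and outside the boundaries of these countably many open sets. By the claim, the closed convex hull of the rotation vectors of its non-degenerate periodic orbits contains the rotation vector of every invariant probability measure. So $0$ is interior to this hull, and $g'\in\cO$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.abelian}]
Remove the boundary of $\cO$ from $\cG$, and let $f$ be a remaining map with a totally elliptic periodic point. Then $f\in\cO$. By item~\ref{i.symp}, there are finitely many hyperbolic periodic orbits, contained in one horseshoe, whose classes lie in no closed half-space bounded by a linear hyperplane.

A subsemigroup of a finitely generated abelian group which lies in no such half-space is a subgroup of finite index. We apply this twice. First, apply it to the classes of the closed paths through one small rectangle of a Markov partition of the horseshoe. It gives a hyperbolic orbit $O$ in the horseshoe whose lift is periodic for $\widetilde f$, with some period $\ell$.

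Next, consider the system~\eqref{e.example}, with $\Gamma=H_1(M,\ZZ)\times\ZZ/\ell\ZZ$. There are transverse homoclinic orbits of $O$ making arbitrarily many turns near any one of the chosen periodic orbits. So the semigroup $S(O)$ lies in no half-space, and it is a subgroup of finite index. In the finite lifted system $\widehat M/S(O)$, the monodromy of $O$ is trivial. Proposition~\ref{p.full} then gives $S(O)=\Gamma$, and $\widetilde f$ is mixing by proposition~\ref{p.mixing}.

Finally let $\gamma\in H_1(M,\ZZ)$, and let $\widetilde p$ lie above $O$. Since $S(O)=\Gamma$, the map $\widetilde f^\ell$ has a transverse heteroclinic orbit from $\widetilde p$ to $\gamma\widetilde p$, which we may take distinct from $\widetilde p$. A hyperbolic periodic orbit of $f$ following its projection once, with period a large multiple of $\ell$, has class $\gamma$.
\end{proof}

\end{document}
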